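\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ew}{\mathrm{ew}_2}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\phi}{\varphi}

\title{An Acyclic Map Colour Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is \emph{acyclic} if every cycle receives at least three colours. Borodin conjectured that every surface other than the sphere has acyclic chromatic number equal to its chromatic number. In 1996, Alon, Mohar, and Sanders disproved this: for Euler genus $g$, the answer lies between $\Omega(g^{4/7}/(\log g)^{1/7})$ and $O(g^{4/7})$. We prove that in large genus, non-contractible $4$-cycles are the only obstruction to Borodin's conjecture. A graph embedded without them is acyclically $H(g)$-list-colourable, where $H(g)$ is the Heawood number, and this bound is exact. We also close the logarithmic gap of Alon, Mohar, and Sanders for embeddings in which every edge lies in at most $g^{1/3}$ non-contractible triangles. Thus for large $g$ the maximum acyclic list chromatic number is $\Theta(g^{4/7}/(\log g)^{1/7})$ for edge-width at least $4$, and exactly $H(g)$ for edge-width at least $5$ or at least $6$. It is smaller from edge-width $7$ on.
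\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$k$-list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$ of at least $k$ colours. An \emph{$L$-colouring} chooses $\phi(v)\in L(v)$ for each $v$ so that adjacent vertices get different colours. A cycle is \emph{bicoloured} if only two colours appear on it, and a colouring with no bicoloured cycle is \emph{acyclic}. A graph is \emph{acyclically $k$-list-colourable} if it has an acyclic $L$-colouring for every $k$-list assignment $L$. The least such $k$ is its \emph{acyclic list chromatic number}. Giving all vertices the same list defines the \emph{acyclic chromatic number}.

We study these parameters for graphs on surfaces, following the terminology of \cite{MT}. By \emph{genus} we always mean Euler genus. The \emph{edge-width} of an embedded graph is the minimum length of a non-contractible cycle, and is infinite if there is no such cycle. Heawood \cite{Heawood} proved that a graph embedded in a surface of genus $g\ge1$ can be coloured with
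\[
H(g):=\left\lfloor\frac{7+\sqrt{24g+1}}{2}\right\rfloor
\]
colours, and his argument applies to lists. The Map Colour Theorem of Ringel and Youngs (see \cite{Ringel}) states that $K_{H(g)}$ embeds in every such surface except the Klein bottle.

Acyclic colouring goes back to Gr\"unbaum \cite{Grunbaum}. Borodin \cite{Borodin} proved that five colours suffice for planar graphs. Borodin, Fon-Der-Flaass, Kostochka, Raspaud, and Sopena \cite{BFKRS} proved that lists of size seven suffice, and conjectured that lists of size five do. For all other surfaces, Borodin conjectured that acyclicity costs nothing, so that the Map Colour Theorem also holds for acyclic colouring. This turned out to be far from true.

\begin{thm}[Alon, Mohar, and Sanders \cite{AMS}]\label{thm:ams}
The maximum acyclic chromatic number of a graph embeddable in a surface of genus $g$ is $O(g^{4/7})$ and $\Omega(g^{4/7}/(\log g)^{1/7})$.
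\end{thm}

The picture is very different when the edge-width is large compared with the genus. Mohar \cite{Mohar} showed that eight colours are then enough, and Kawarabayashi and Mohar \cite{KM} improved this to seven. For lists, Postle, Smith-Roberge, and Vicenzo \cite{PSV} proved that nine colours are enough when the edge-width is at least $516(g-2)$. They also pointed out how little is known about acyclic list colouring on surfaces.

This raises the question of what happens between the two extremes. Which short cycles are responsible for the failure of Borodin's conjecture, and what is the answer once they are excluded? Our main result answers both questions exactly for all but finitely many surfaces.

\begin{thm}\label{thm:main}
There exists $g_0$ such that the following holds for every surface $\Sigma$ of genus $g\ge g_0$. Every graph embedded in $\Sigma$ with no non-contractible $4$-cycle is acyclically $H(g)$-list-colourable. Moreover, some graph embedded in $\Sigma$ with edge-width at least $6$ has acyclic chromatic number at least $H(g)$.
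\end{thm}

Non-contractible triangles are permitted in Theorem~\ref{thm:main}, and contractible cycles are unrestricted. Our second result shows that the hypothesis cannot be replaced by the absence of non-contractible triangles, and determines the order of magnitude in that case.

\begin{thm}\label{thm:four}
There exists $C$ such that the following holds for every surface $\Sigma$ of genus $g\ge2$. If $G$ is embedded in $\Sigma$ and every edge lies in at most $g^{1/3}$ non-contractible triangles, then $G$ has acyclic list chromatic number at most $Cg^{4/7}/(\log g)^{1/7}$. Moreover, some bipartite graph embedded in $\Sigma$ has acyclic chromatic number at least $C^{-1}g^{4/7}/(\log g)^{1/7}$.
\end{thm}

The lower bound in Theorem~\ref{thm:ams} comes from a random graph in which each edge lies in $g^{2/7+o(1)}$ triangles. Theorem~\ref{thm:four} therefore shows that this construction is optimal, up to a constant factor, in a class that contains it. The new part of Theorem~\ref{thm:four} is the upper bound. The lower bound is the argument of Alon, McDiarmid, and Reed \cite{AMR} in bipartite form; see also Chuet, Cohen, and Pirot \cite{CCP}.

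Finally, the Heawood number stops being the answer at edge-width $7$. We have not tried to optimize the following bound.

\begin{thm}\label{thm:seven}
For all sufficiently large $g$, every graph embedded in a surface of genus $g$ with edge-width at least $7$ is acyclically $\lfloor 3H(g)/4\rfloor$-list-colourable.
\end{thm}

Table~\ref{tab} places these results next to the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Edge-width at least & Number of colours & Source\\
\hline\hline
$3$ & $\Omega(g^{4/7}/(\log g)^{1/7})$ and $O(g^{4/7})$ & \cite{AMS}\\ \hline
$4$ & $\Theta(g^{4/7}/(\log g)^{1/7})$ & \textbf{Theorem~\ref{thm:four}}\\ \hline
$5$ or $6$ & $=H(g)$ & \textbf{Theorem~\ref{thm:main}}\\ \hline
$7$ & $\le 3H(g)/4$ & \textbf{Theorem~\ref{thm:seven}}\\ \hline
$516(g-2)$ & $\le 9$ & \cite{PSV}\\ \hline
\end{tabular}
\caption{Acyclic colouring on a surface of large genus $g$. The first row concerns ordinary acyclic colouring. The other rows hold both with and without lists.}\label{tab}
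\end{table}

Our methods need many colours. They do not improve the bounds for planar or locally planar graphs, and in particular they do not settle the conjecture of \cite{BFKRS}. Nor do they close the gap in Theorem~\ref{thm:ams} for all embeddings. We expect that the hypothesis on triangles is unnecessary.

\begin{conj}
Every graph embedded in a surface of genus $g\ge2$ has acyclic list chromatic number $O(g^{4/7}/(\log g)^{1/7})$.
\end{conj}

\vskip 3mm
\noindent\textbf{Outline of Paper.}
Section~\ref{sec:overview} describes the two main tools and states the technical forms of our results. Section~\ref{sec:proof} contains the proofs. Subsection~\ref{sub:top} handles the topology, and Subsection~\ref{sub:lll} proves a local lemma for greedy colouring. The two technical theorems are proved in Subsections~\ref{sub:heawood} and~\ref{sub:gibbs}. The lower bounds are in Subsection~\ref{sub:lower}.

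\section{Proof Overview}\label{sec:overview}

We first remove the planar-looking parts of the graph. Deleting a vertex may require two of its neighbours to receive different colours. We record this by an edge that enforces properness but is ignored when we look for bicoloured cycles. This device, and the idea of giving such an edge length two, are due to Postle, Smith-Roberge, and Vicenzo \cite{PSV}.

\begin{definition}
A \emph{marked graph} $(G,F)$ is a graph $G$ with a spanning subgraph $F$. A colouring is \emph{$F$-acyclic} if it is proper on $G$ and no cycle of $F$ is bicoloured. We say $(G,F)$ is \emph{$k$-choosable} if it has an $F$-acyclic $L$-colouring for every $k$-list assignment $L$. If $G$ is embedded, $\ew(G,F)$ is the minimum length of a non-contractible cycle of $G$ when edges of $F$ have length $1$ and all other edges have length $2$.
\end{definition}

After the reduction, $G$ has $O(g)$ edges and each edge lies in boundedly many contractible triangles and $4$-cycles. The usual next step, as in \cite{AMS}, is to give private colours to the vertices of large degree and apply the Lov\'asz Local Lemma to the rest. This loses a constant factor, which is too much for Theorem~\ref{thm:main}, and it cannot save the logarithm in Theorem~\ref{thm:four}. We use two other tools.

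\begin{itemize}
\item \textbf{A local lemma for greedy colouring.} Heawood's bound comes from colouring greedily in a degeneracy order, so the colours available at a vertex depend on all earlier choices. We show that the conclusion of the local lemma survives this dependence (Lemma~\ref{lem:lll}). This lets us avoid bicoloured cycles whenever the greedy algorithm has a small proportion of colours to spare. If it does not, then $G$ has a nearly complete core, which we colour directly.
\item \textbf{A random colouring with penalties on pairs.} To save the logarithm, we show that a colour can remain available at a vertex even when about $\log g$ many $4$-cycles are expected to block it. The calculation requires every two vertices to share a colour with probability $O(1/k)$, where $k$ is the number of colours. We enforce this by penalizing each pair that shares a colour, with penalties chosen by convex optimization. We then show that the penalties at each vertex are small.
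\end{itemize}

The second tool builds on the local analysis of random independent sets and colourings in \cite{Shearer95,DJPR,Molloy}. Tuning weights to control marginals is familiar from Kahn's work \cite{Kahn} on hard-core distributions.

The technical forms of our results do not mention surfaces.

\begin{definition}
A marked graph $(G,F)$ is \emph{$(t,k)$-sparse} if $e(G)\le tk^2$ and every edge of $F$ lies in fewer than $t$ four-cycles of $F$.
\end{definition}

\begin{thm}\label{thm:techA}
For every integer $t\ge1$, the following holds for all sufficiently large $k$. Let $(G,F)$ be $(t,k)$-sparse, and suppose that every subgraph $J$ of $G$ with at least three vertices satisfies
\begin{equation}\label{eq:euler}
2e(J)\le 6v(J)+k^2-5k-8.
\end{equation}
Then $(G,F)$ is $k$-choosable.
\end{thm}

\begin{thm}\label{thm:techB}
The following holds for all sufficiently large $k$. Let $(G,F)$ be a marked graph with $e(G)\le (k^7\log k)^{1/4}/800$ in which every edge of $F$ lies in at most $k^{0.59}$ triangles of $F$. Then $(G,F)$ is $5k$-choosable.
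\end{thm}

Throughout, logarithms are natural, $N(v)$ is the neighbourhood of $v$ \emph{in $F$}, and $N(u,v):=N(u)\cap N(v)$. In a $(t,k)$-sparse marked graph we have $|N(u,v)|\le t$ for all distinct $u,v$. Indeed, an edge from $u$ to one common neighbour lies in a $4$-cycle with each of the others.

\section{Proofs of the Main Theorems}\label{sec:proof}

We first derive the upper bounds from the results proved in the subsections below. The lower bounds are Lemmas~\ref{lem:lowA} and~\ref{lem:lowB}. We use the following consequences of Euler's formula. A graph on $n$ vertices embedded in a surface of genus $g$ has at most $3n+3g$ edges. This improves to $3n+3g-6$ if $n\ge3$, and to $2n+2g$ if the graph is bipartite.

\begin{proof}[Proofs of the upper bounds in Theorems~\ref{thm:main}, \ref{thm:four}, and \ref{thm:seven}]
Let $G_0$ be the given embedded graph, and let $(G,F)$ be obtained from $(G_0,G_0)$ by Lemma~\ref{lem:reduce}. In each case the number of colours is at least $362$, so it suffices to colour $(G,F)$. By Lemma~\ref{lem:core} we have $e(G)\le90g$. Let $t:=236^2+1$.

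For Theorem~\ref{thm:main}, let $k:=H(g)$. Then $(k-2)(k-3)>6g$, and as both sides are even, $6g\le k^2-5k+4$. Euler's formula now gives \eqref{eq:euler}. All $4$-cycles of $F$ are contractible, so $(G,F)$ is $(t,k)$-sparse by Lemma~\ref{lem:core}. Theorem~\ref{thm:techA} applies.

For Theorem~\ref{thm:four}, each edge of $F$ lies in at most $g^{1/3}+236$ triangles of $F$ by Lemma~\ref{lem:core}. Let $k:=\lceil C_1g^{4/7}/(\log g)^{1/7}\rceil$. Since $0.59\cdot\frac47>\frac13$, the hypotheses of Theorem~\ref{thm:techB} hold for every $g\ge2$ if $C_1$ is a large enough constant.

For Theorem~\ref{thm:seven}, let $k:=\lfloor3H(g)/4\rfloor$. As $\ew(G,F)\ge7$, all triangles of $G$ and all $4$-cycles of $F$ are contractible. Hence $(G,F)$ is $(t,k)$-sparse, and adjacent vertices of $G$ have at most $236$ common neighbours in $G$. A subgraph with $n$ vertices and minimum degree $\delta>6$ therefore has $n\ge2\delta-236$ and $(\delta-6)n\le6g$. It follows that $\delta\le\sqrt{3g}+O(1)\le0.95k$. So $G$ is $0.95k$-degenerate, and Lemma~\ref{lem:extend} applies with $W=\emptyset$, $s=0$, and $\varepsilon=1/20$.
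\end{proof}

\subsection{Reduced Embeddings}\label{sub:top}

Call a vertex \emph{big} if its degree in $G$ is at least $20$, and \emph{small} otherwise. A marked graph is \emph{reduced} if every small vertex is adjacent in $G$ to at least three big vertices.

\begin{lemma}\label{lem:reduce}
For every marked graph $(G,F)$ embedded in $\Sigma$, there is a reduced marked graph $(G',F')$ embedded in $\Sigma$ such that
\begin{enumerate}
\item[(i)] $F'$ is a subgraph of $F$, with the inherited embedding,
\item[(ii)] $\ew(G',F')\ge\ew(G,F)$, and
\item[(iii)] for every $k\ge362$, if $(G',F')$ is $k$-choosable, then so is $(G,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a small vertex $v$ has at most two big neighbours. Delete $v$ from $G$ and $F$. If $N(v)$ contains two big vertices $u,u'$ that are not adjacent in $G$, add the edge $uu'$ to $G$ only, and draw it along the former path $uvu'$. This operation satisfies (i). It satisfies (ii) because the new edge has the same length and drawing as the path it replaces.

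For (iii), colour the smaller marked graph. Give $v$ a colour that appears neither on a $G$-neighbour of $v$ nor on a $G$-neighbour of a small $G$-neighbour of $v$. This excludes at most $19+19\cdot18=361$ colours. A bicoloured cycle of $F$ through $v$ would contain two vertices of $N(v)$ with the same colour. They cannot both be big. The next vertex on the cycle after a small one would then have the colour of $v$, which we excluded.

Repeating the operation as long as possible gives $(G',F')$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $(G,F)$ be reduced and embedded in a surface of genus $g$. Then $e(G)\le90g$, and each edge of $G$ lies in at most $236$ contractible triangles and at most $236^2$ contractible $4$-cycles.
\end{lemma}

\begin{proof}
Suppose there are $b$ big and $s$ small vertices. Counting the edges between the two types gives $3s\le2(s+b)+2g$, so $s\le2b+2g$. Hence $20b\le2e(G)\le6(s+b)+6g\le18b+18g$. Thus $b\le9g$, $s\le20g$, and $e(G)\le90g$.

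Now let $C$ be a contractible cycle of length at most four, and let $D$ be a closed disk bounded by $C$. Let $b$ and $s$ instead count the big and small vertices in the interior of $D$. Apply the same argument to the plane graph drawn in $D$, grouping the vertices of $C$ with the big ones. We obtain $3s\le2(s+b+4)$ and $20b\le6(s+b+4)$. Hence $b\le36$ and $s\le80$, so $D$ has at most $116$ interior vertices.

At a vertex $v$ of $C$, at most $117$ edges enter the interior of $D$, since at most one of them is a chord of $C$. The two edges of $C$ at $v$ are therefore at most $118$ steps apart in the cyclic order around $v$. Given an edge $uv$ of $C$, there are thus at most $236$ choices for the other edge of $C$ at $v$, and likewise at $u$. One such choice determines a triangle, and two determine a $4$-cycle.
\end{proof}

\subsection{A Local Lemma for Greedy Colouring}\label{sub:lll}

Let $V$ be a finite set whose elements are to be coloured in a fixed order. A \emph{$\tau$-rule} specifies a finite set of at least $\tau$ allowed colours for the next element, as an arbitrary function of the colours chosen so far. A \emph{pattern} is a colouring $\sigma$ of a nonempty set $\dom\sigma\subseteq V$, and we write $|\sigma|:=|\dom\sigma|$.

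The potential in the next proof is the polynomial of Shearer \cite{Shearer85}, and the continuity argument is that of Scott and Sokal \cite{SS}. Harvey, Srivastava, and Vondr\'ak \cite{HSV} used this polynomial to fix independent variables one at a time. For a different local lemma with an adversary, see Pegden \cite{Pegden}.

\begin{lemma}\label{lem:lll}
Let $\tau\ge1$, and let $\mathcal P$ be a finite set of patterns such that
\[
\sum_{\sigma\in\mathcal P:\ v\in\dom\sigma}(2/\tau)^{|\sigma|}\le1\qquad\text{for every }v\in V.
\]
Then for every $\tau$-rule, some colouring of $V$ follows the rule and extends no pattern in $\mathcal P$.
\end{lemma}

\begin{proof}
For a nonnegative vector $p=(p_\sigma)_{\sigma\in\mathcal P}$ and $U\subseteq V$, let
\[
Q_U(p):=\sum_{\mathcal S}(-1)^{|\mathcal S|}\prod_{\sigma\in\mathcal S}p_\sigma,
\]
where $\mathcal S$ ranges over the sets of patterns in $\mathcal P$ whose domains are pairwise disjoint subsets of $U$. Then $Q_\emptyset=1$, and for $v\in U$ we have
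\begin{equation}\label{eq:rec}
Q_U=Q_{U-v}-\sum_{\sigma:\ v\in\dom\sigma\subseteq U}p_\sigma\,Q_{U\setminus\dom\sigma}.
\end{equation}
Call $p$ \emph{safe} if $Q_U(p)>0$ for all $U$. If all the $Q_U$ are nonnegative, then \eqref{eq:rec} shows that $Q_U$ is non-increasing in $U$. For a safe $p$, it then gives $0<Q_{\dom\sigma}\le1-p_\sigma$, and so $p_\sigma<1$ for every $\sigma$.

Associate a vector $p$ with each stage of the colouring as follows. If $\sigma$ disagrees with a colour already chosen, let $p_\sigma:=0$. Otherwise let $p_\sigma:=\tau^{-j}$, where $j$ is the number of uncoloured elements of $\dom\sigma$. A pattern extended by the final colouring has $p_\sigma=1$. It therefore suffices to keep $p$ safe.

Initially, $Q_U\ge Q_{U-v}/2>0$ for all $v\in U$, by induction on $|U|$. Indeed, the induction hypothesis gives $Q_{U\setminus\dom\sigma}\le2^{|\sigma|-1}Q_{U-v}$, so the sum in \eqref{eq:rec} is at most $Q_{U-v}/2$.

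Now suppose $p$ is safe and $v$ is the next element. Let $p^c$ be the vector obtained by giving $v$ the allowed colour $c$. Only coordinates with $v\in\dom\sigma$ change. Each of them is multiplied by $\tau$ for at most one $c$, and becomes zero for the others. Hence the average of $p^c_\sigma$ over the allowed colours is at most $p_\sigma$. By \eqref{eq:rec} with $U=V$, the polynomial $Q_V$ is an affine function of these coordinates, with negative coefficients. So some allowed $c$ satisfies $Q_V(p^c)\ge Q_V(p)>0$, and $Q_V$ is positive on the whole segment from $p$ to $p^c$.

If $p^c$ were not safe, consider the first point of this segment at which some $Q_U$ vanishes. All the polynomials are nonnegative there, so $Q_V\le Q_U=0$, a contradiction. Thus $p^c$ is safe.
\end{proof}

\subsection{Colouring with the Heawood Number}\label{sub:heawood}

We begin by showing that a greedy colouring with linearly many colours to spare can be made acyclic.

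\begin{lemma}\label{lem:extend}
For every integer $t\ge1$ and every $\varepsilon\in(0,1)$, the following holds for all sufficiently large $k$. Let $(G,F)$ be $(t,k)$-sparse, let $L$ be a $k$-list assignment, and let $W\subseteq V(G)$. Let $\phi$ be an $F$-acyclic $L$-colouring of $G[W]$ that uses no colour more than twice, and uses at most $s$ colours twice. Suppose $V(G)\setminus W$ can be ordered so that each of its vertices has at most $(1-\varepsilon)k-(t+1)s$ neighbours in $G$ that belong to $W$ or precede it. Then $\phi$ extends to an $F$-acyclic $L$-colouring of $G$.
\end{lemma}

\begin{proof}
We may assume that the lists outside $W$ have size exactly $k$. Let $\Delta:=k^{1.05}$ and $\tau:=\varepsilon k/2$. Call $v$ \emph{heavy} if $|N(v)|>\Delta$. The number $h$ of heavy vertices is at most $2tk^{0.95}$.

At any stage, a colour is \emph{closed} if it appears twice on $W$ or appears on a heavy vertex. A \emph{closed pair} consists of two vertices with the same closed colour. We first colour the heavy vertices outside $W$, and then the set $V'$ of remaining vertices in the given order. Each vertex $v$ must take a colour of $L(v)$ that
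\begin{enumerate}
\item[(a)] is not closed,
\item[(b)] does not appear on a $G$-neighbour of $v$, and
\item[(c)] does not appear on $N(u,u')$ for any closed pair $\{u,u'\}\subseteq N(v)$.
\end{enumerate}
There are never more than $s+h$ closed colours, and by (a) each is used at most twice. Thus (a) and (c) exclude at most $(t+1)(s+h)$ colours. Since heavy vertices have closed colours, (b) excludes at most $(1-\varepsilon)k-(t+1)s$ further colours. At least $\varepsilon k-(t+1)h\ge\tau$ colours remain. Colour the heavy vertices arbitrarily subject to (a)--(c). The set of closed colours is now final, and (a)--(c) define a $\tau$-rule on $V'$.

We claim that the rule prevents every bicoloured cycle of $F$ that uses a closed colour. Such a cycle has the form $uwu'w'$ with $\{u,u'\}$ a closed pair. Let $z$ be its last vertex to be coloured; by hypothesis, $z\notin W$. If $z\in\{w,w'\}$, then (c) was violated. If $z\in\{u,u'\}$, then $z$ is heavy. In that case $w$ and $w'$ were coloured before any vertex of $V'$, so they form a closed pair, and again (c) was violated.

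It remains to consider the cycles of $F$ with no vertex of a closed colour. For each such cycle $C$ of length $2\ell$, take all its proper $2$-colourings from the lists that use no closed colour and agree with $\phi$ on $W$. Declare their restrictions to $V'$ to be patterns. A colour that is not closed appears at most once on $W$. So if $C$ gives any pattern, then $j:=|V(C)\cap W|\le2$, and $C$ gives at most $k^{2-j}$ patterns, each of size $2\ell-j$. Their total contribution to the sum in Lemma~\ref{lem:lll} is at most
\begin{equation}\label{eq:percycle}
k^{2-j}(2/\tau)^{2\ell-j}\le(4/\varepsilon)^2(2/\tau)^{2\ell-2}.
\end{equation}

We now count these cycles through a vertex $v\in V'$. There are at most $t\Delta$ of length four. For the longer ones, note that a subgraph of $F$ with minimum degree $\delta$ has at least $\delta(\delta-1)/t$ vertices, by counting the paths of length two from one vertex. Thus $\delta^2(\delta-1)/(2t)\le tk^2$, and so $\delta\le d:=k^{0.7}$. Hence $F$ has an orientation with all out-degrees at most $d$.

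Traverse a cycle of length $2\ell\ge6$ from $v$, in a direction in which at least $\ell$ edges point forwards. At least $\ell-2$ of the first $2\ell-2$ edges point forwards, and no vertex of the cycle is heavy. So there are at most $4^{\ell}d^{\ell-2}\Delta^{\ell}$ choices for these edges, and then at most $t$ choices for the last vertex. By \eqref{eq:percycle}, the sum in Lemma~\ref{lem:lll} at $v$ is
\[
O\left(\frac{\Delta}{\tau^2}+\frac{\Delta^2}{\tau^2}\sum_{\ell\ge3}\Big(\frac{16d\Delta}{\tau^2}\Big)^{\ell-2}\right)=O(k^{-0.15}),
\]
where the constants depend only on $t$ and $\varepsilon$. Lemma~\ref{lem:lll} gives the required colouring.
\end{proof}

The next lemma is the argument of Erd\H{o}s, Rubin, and Taylor \cite{ERT} for complete multipartite graphs with parts of size at most two.

\begin{lemma}\label{lem:hall}
Let $0\le s\le k$. Suppose $k+s$ vertices have lists of size at least $k$, and let $M$ be a set of $s$ disjoint pairs of them. Then colours can be chosen from the lists so that two vertices share a colour only if they form a pair in $M$.
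\end{lemma}

\begin{proof}
If the lists of some pair in $M$ share a colour, give it to both vertices, delete it from all other lists, and apply induction with $k-1$ and $s-1$. Otherwise, every set of more than $k$ vertices contains a pair of $M$, so its lists contain at least $2k\ge k+s$ colours in total. Hall's theorem then gives distinct colours to all the vertices.
\end{proof}

For real $x$, the \emph{$x$-core} of $G$ is the largest vertex set in which every vertex has at least $x$ neighbours. The vertices outside it can be ordered so that each has fewer than $x$ neighbours that belong to the core or precede it.

\begin{proof}[Proof of Theorem~\ref{thm:techA}]
Let $L$ be a $k$-list assignment, and set
\[
R:=\frac{k}{12(t+1)},\qquad r:=\frac{R}{5(t+1)},\qquad\varepsilon:=\frac rk.
\]
Note that $\varepsilon$ depends only on $t$. Let $W_0$ be the $(k-r)$-core of $G$. If $W_0$ is empty, Lemma~\ref{lem:extend} applies with $W=\emptyset$ and $s=0$. So assume $W_0\ne\emptyset$, and hence $|W_0|\ge k-r$.

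Let $W\supseteq W_0$ be the $(k-R)$-core, and let $n:=|W|$. Summing the degrees in $G[W]$ and using \eqref{eq:euler}, we get
\[
n(k-R)+(k-r)(R-r)\le6n+k^2.
\]
Hence $n(k-R-6)\le k(k-R)+2kr$, and so $n\le k+4r$ for large $k$. Let $s:=\max\{n-k,0\}$. Then $r+(t+1)s\le R$, so the vertices outside $W$ have an ordering as in Lemma~\ref{lem:extend}.

It suffices to find a set $M$ of $s$ disjoint non-adjacent pairs in $W$ such that no two of them are the diagonals of a $4$-cycle of $F$. Given $M$, colour $W$ by Lemma~\ref{lem:hall}, or with distinct colours if $n\le k$. Each colour is used at most twice, so a bicoloured cycle of $F$ would be a $4$-cycle with both diagonals in $M$. The colouring is therefore $F$-acyclic, and Lemma~\ref{lem:extend} extends it to $G$.

If $s=0$, take $M=\emptyset$. Otherwise $n=k+s$, and by \eqref{eq:euler} the number of edges in the complement of $G[W]$ is at least
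\[
k(s-1)+\tfrac12(s^2-7s+8).
\]
For $s=1$ this equals $1$, and any non-adjacent pair will do. For $s\ge2$ it is at least $k(s-1)-2\ge ks/3$. The complement has maximum degree less than $R+s\le2R$, so a maximal matching in it has at least $ks/(12R)=(t+1)s$ edges. A pair $\{u,u'\}$ of this matching forms a $4$-cycle of $F$ only with pairs contained in $N(u,u')$, and there are at most $t$ of these. We can thus choose $M$ greedily from the matching.
\end{proof}

\subsection{Graphs with Few Triangles}\label{sub:gibbs}

This subsection proves Theorem~\ref{thm:techB}. All asymptotic notation refers to $k\to\infty$ and is uniform in the graph and the lists. Set
\[
\Delta:=\frac{(k^3\log k)^{1/4}}{100},\qquad T:=\frac{10\Delta^2}{k},\qquad\tau:=k^{0.97},\qquad t:=k^{0.59}.
\]
Thus $\Delta=k^{3/4+o(1)}$, $T=k^{1/2+o(1)}$, and $e(G)\le k\Delta/8$.

We may assume that $G$ has no isolated vertices, so $v(G)\le k^2$. Given lists of size $5k$, assign each colour independently and uniformly to one of three palettes. By Chernoff's inequality and a union bound, there is an assignment in which every list has at least $k$ colours in each palette. Let $L_i(v)$ consist of exactly $k$ colours of $L(v)$ from palette $i$.

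Any $k$ vertices can be given distinct colours from their lists $L_3$, and then they lie on no bicoloured cycle. It therefore suffices to colour all but $k$ vertices from the first two palettes. Discard the at most $k/4$ vertices of degree more than $\Delta$ in $G$. From now on $G$ has maximum degree at most $\Delta$, and
\begin{equation}\label{eq:squares}
T\sum_v|N(v)|^2\le T\Delta\cdot\frac{k\Delta}{4}=2.5\cdot10^{-8}\,k^3\log k.
\end{equation}

Following \cite{AMR}, let $G^*$ be obtained from $G$ by joining all pairs $u,u'$ with $|N(u,u')|>T$. Its maximum degree is at most $\Delta+\Delta^2/T\le k/5$. Let $B$ be the set of vertices $v$ with $|N(v)|\ge\Delta k^{-0.01}$, and let $S$ be the set of the other vertices. Then $|B|\le k^{1.01}$. We will colour most of $B$ from $L_1$, and then most of $S$ from $L_2$.

\paragraph{The random colouring.}
Let $\Omega$ be the set of partial $L_1$-colourings of $B$ that are proper in $G^*$ and have no bicoloured $4$-cycle of $F$. A pair of vertices is \emph{matched} if both are coloured and their colours agree. Given \emph{penalties} $\beta_f\ge0$ for the pairs $f\subseteq B$, define the \emph{weight} of $\phi\in\Omega$ to be
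\[
\tau^{-|\dom\phi|}\exp\Big(-\sum_{f\text{ matched}}\beta_f\Big).
\]
Let $Z(\beta)\ge1$ be the total weight. Choose $\beta\ge0$ to minimize $\log Z(\beta)+\frac{100}{k}\sum_f\beta_f$. The minimum exists because this function tends to infinity with $\beta$. Let $\phi\in\Omega$ be random with probability proportional to its weight, and let $M_f$ be the event that $f$ is matched. The partial derivative of the minimized function in $\beta_f$ is $100/k-\PP(M_f)$. Hence
\begin{equation}\label{eq:kkt}
\PP(M_f)\le100/k\quad\text{for all }f,\text{ with equality if }\beta_f>0.
\end{equation}

Uncolouring a vertex keeps a colouring in $\Omega$ and multiplies its weight by at least $\tau$. This gives the following.

\begin{obs}\label{obs:spread}
The probability that $\phi$ extends a given colouring of $j$ vertices is at most $\tau^{-j}$. Further, condition on the restriction of $\phi$ to $B\setminus U$ for some $U\subseteq B$, and on certain pairs not being matched. Then a vertex of $U$ takes a given colour with probability at most $1/\tau$, and is matched with a given vertex with probability at most $1/\tau$.
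\end{obs}

\begin{lemma}\label{lem:penalty}
For every $v\in B$, we have $\sum_w\beta_{vw}\le0.0006\,k\log k$.
\end{lemma}

\begin{proof}
Let $X$ be the sum of $\beta_{vw}$ over the vertices $w$ matched with $v$. By \eqref{eq:kkt}, $\EE X=\frac{100}{k}\sum_w\beta_{vw}$. Condition on the colouring of $B-v$. A colour that would give $X=x$ is taken by $v$ with probability at most $e^{-x}/\tau$. Let $x_0:=\log(k/\tau)=0.03\log k$. As $xe^{-x}$ decreases for $x\ge1$, we get $\EE X\le x_0+kx_0e^{-x_0}/\tau=2x_0$, and the lemma follows.
\end{proof}

For the next lemma, fix $v\in B$ and write $N:=N(v)\cap B$. Let $\omega$ be a possible restriction of $\phi$ to $B\setminus(N\cup\{v\})$. Let $\PP_\omega$ and $\EE_\omega$ denote probability and expectation given this restriction and given that $v$ is uncoloured. Let $\mathcal K$ be the set of pairs in $N$ that are not edges of $G^*$. The lemma says that forbidding some pairs of $\mathcal K$ to be matched does not make the others much more likely to be matched. This is the only place where we use the bound on triangles.

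\begin{lemma}\label{lem:pairs}
There are numbers $\delta_f\ge0$ for $f\in\mathcal K$, with $T\sum_f\delta_f=o(k)$, such that the following holds. If $f\in\mathcal K$, and $\mathcal E$ is the event that no pair in a given subset of $\mathcal K\setminus\{f\}$ is matched, then
\[
\PP_\omega(M_f\mid\mathcal E)\le2\,\PP_\omega(M_f)+\delta_f.
\]
\end{lemma}

\begin{proof}
Write $f=\{u,u'\}$. For a colour $c$, let $z(c)$ be the factor by which the weight of $\omega$ changes when $u$ is given colour $c$; it is zero if the result is not in $\Omega$. Thus $z(c)\le1/\tau$. Write $\bot$ for ``uncoloured'', put $z(\bot):=1$, and let $Z_u\ge1$ be the sum of all values of $z$. Define $z'$ and $Z_{u'}$ in the same way for $u'$. Let $\kappa:=0$ if $\omega$ has a matched pair in $N(u,u')$, and let $\kappa:=e^{-\beta_f}$ otherwise.

As $u$ and $u'$ are not adjacent in $G^*$, giving them the values $c$ and $c'$ changes the weight of $\omega$ by the factor
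\[
W_0(c,c'):=\begin{cases}\kappa\,z(c)z'(c)&\text{if }c=c'\ne\bot,\\ z(c)z'(c')&\text{otherwise.}\end{cases}
\]
Put $q:=\sum_{c\ne\bot}W_0(c,c)/(Z_uZ_{u'})$, and note that $q\le1/\tau$. We compare both probabilities in the lemma with $q$.

Let $\psi$ be the restriction of $\phi$ to $N\setminus f$. Given $\psi$ and $\mathcal E$, the values at $u$ and $u'$ are distributed in proportion to weights $W(c,c')$, normalized by $W(\bot,\bot)=1$. We have $W\le W_0$, since $\psi$ and $\mathcal E$ only add constraints and penalties. Call a matched pair of $\omega\cup\psi$ \emph{active} if it meets $N$ and is contained in $N(u)$ or in $N(u')$. Let $D$ consist of the colours used by $\psi$, together with the colours that $\omega\cup\psi$ uses on $N(y,y')$ for active pairs $\{y,y'\}$. Call $\psi$ \emph{obstructive} if some active pair is contained in $N(u,u')$.

We claim that if $c,c'\notin D$, then $W(c,c')=W_0(c,c')$, unless $c=c'\ne\bot$ and $\psi$ is obstructive. The additional edges, penalties, and pairs of $\mathcal E$ affect only colours used by $\psi$. An additional bicoloured $4$-cycle contains $u$, say, and a vertex $y$ coloured by $\psi$. If $y$ is opposite $u$, then $c\in D$. Otherwise the two neighbours of $u$ on the cycle form an active pair. Then either the vertex opposite $u$ is $u'$, in which case $c=c'$ and $\psi$ is obstructive, or else $c\in D$. This proves the claim.

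Each of $u$ and $u'$ has at most $t$ neighbours in $N$, so at most $2t\Delta$ pairs can be active. A matched pair has at most $T$ common neighbours. Observation~\ref{obs:spread} therefore gives
\[
\EE_\omega\big(|D|\;\big|\;\mathcal E\big)\le\Lambda:=\Delta+\frac{2t\Delta T}{\tau}=k^{0.87+o(1)}.
\]
If $|D|\le\tau/5$, then by the claim,
\[
\sum_{c,c'}W(c,c')\ge\Big(Z_u-\frac{|D|}{\tau}\Big)\Big(Z_{u'}-\frac{|D|}{\tau}\Big)-\frac{Z_u}{\tau}\ge\frac{Z_uZ_{u'}}{2},
\]
and so $f$ is matched with conditional probability at most $2q$. For any $\psi$, this probability is at most $1/\tau$. By Markov's inequality,
\begin{equation}\label{eq:up}
\PP_\omega(M_f\mid\mathcal E)\le2q+5\Lambda/\tau^2.
\end{equation}

Now take $\mathcal E$ to be the trivial event. The sum of all the weights $W$ is at most $Z_uZ_{u'}$. So if $\psi$ is not obstructive, the claim shows that $f$ is matched with conditional probability at least $q-|D|/\tau^2$. Let $n_f:=|N\cap N(u,u')|$. Since $|N(u,u')|\le T$, Observation~\ref{obs:spread} shows that $\psi$ is obstructive with probability at most $n_fT/\tau$. Using $q\le1/\tau$, we obtain
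\begin{equation}\label{eq:down}
\PP_\omega(M_f)\ge q-(\Lambda+n_fT)/\tau^2.
\end{equation}
By \eqref{eq:up} and \eqref{eq:down}, we may take $\delta_f:=(7\Lambda+2n_fT)/\tau^2$. Each vertex of $N$ has at most $t$ neighbours in $N$, so $\sum_fn_f\le\Delta t^2$. Hence
\[
T\sum_f\delta_f\le\frac{7T\Delta^2\Lambda+2T^2\Delta t^2}{\tau^2}=k^{0.93+o(1)}+k^{0.99+o(1)}=o(k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uncoloured}
The expected number of uncoloured vertices of $B$ is at most $k/500$.
\end{lemma}

\begin{proof}
Fix $v$ and $\omega$ as above, and let $Y(\omega):=\sum_{f\in\mathcal K}\PP_\omega(M_f)$. Let $A$ be the set of colours in $L_1(v)$ that $\omega$ does not use on a $G^*$-neighbour of $v$. Then $|A|\ge k/2$. For $a\in A$, let $b_a:=\sum_{w:\,\omega(w)=a}\beta_{vw}$. Let $\mathcal K_a$ be the set of pairs $\{u,u'\}\in\mathcal K$ such that $\omega$ uses $a$ on $N(u,u')$.

Let $\mathcal A_a$ be the event that no pair of $\mathcal K_a$ is matched and no vertex of $N$ has colour $a$. On this event, giving $v$ the colour $a$ produces a member of $\Omega$ and multiplies the weight by $e^{-b_a}/\tau$. Therefore
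\begin{equation}\label{eq:unc}
\PP(v\text{ is uncoloured}\mid\omega)\le\tau\Big/\sum_{a\in A}e^{-b_a}\PP_\omega(\mathcal A_a).
\end{equation}

To bound $\PP_\omega(\mathcal A_a)$, require the pairs of $\mathcal K_a$ to be unmatched one at a time. Apply Lemma~\ref{lem:pairs} at each step, together with $1-x\ge e^{-2x}$ for $0\le x\le1/\tau$. Given that they are all unmatched, $a$ appears on $N$ with probability at most $\Delta/\tau\le1/2$. Thus
\[
\PP_\omega(\mathcal A_a)\ge\frac12\exp\Big(-\sum_{f\in\mathcal K_a}\big(4\PP_\omega(M_f)+2\delta_f\big)\Big).
\]
Each pair belongs to at most $T$ of the sets $\mathcal K_a$. By Jensen's inequality and Lemma~\ref{lem:penalty},
\[
\sum_{a\in A}e^{-b_a}\PP_\omega(\mathcal A_a)\ge\frac k4\exp\Big(-\frac2k\big(0.0006\,k\log k+4TY(\omega)+o(k)\big)\Big).
\]
Call $\omega$ \emph{bad} if $TY(\omega)>k\log k/1000$. If $\omega$ is not bad, the last expression is at least $k^{0.99}$, and the right side of \eqref{eq:unc} is at most $k^{-0.02}$.

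On the other hand, the expectation of $Y(\omega)$ times the indicator that $v$ is uncoloured is at most $\sum_{f\in\mathcal K}\PP(M_f)$. By \eqref{eq:kkt}, this is at most $50|N(v)|^2/k$. Markov's inequality gives
\[
\PP(v\text{ is uncoloured and }\omega\text{ is bad})\le\frac{5\cdot10^4\,T|N(v)|^2}{k^2\log k}.
\]
Summing over $v\in B$ and using \eqref{eq:squares}, we find that the expected number of uncoloured vertices is at most $k^{0.99}+k/800\le k/500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:techB}]
We need three more properties of $\phi$.

First, a cycle of $F$ can be bicoloured in a proper colouring of $G^*$ only if every two vertices at distance two along it have at most $T$ common neighbours. Call such cycles \emph{relevant}. A vertex lies on at most $\Delta^{2\ell-2}T$ relevant cycles of length $2\ell$. By Observation~\ref{obs:spread}, the expected number of cycles of $F$ that are bicoloured by $\phi$ is at most
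\[
|B|\sum_{\ell\ge3}\Delta^{2\ell-2}T\cdot k^2\tau^{-2\ell}\le k^{0.69+o(1)}.
\]

Second, call $v\in S$ \emph{overloaded} if $N(v)$ contains more than $k/(5T)$ matched pairs. By \eqref{eq:kkt} and Markov's inequality, this has probability at most $250T|N(v)|^2/k^2$. As $|N(v)|<\Delta k^{-0.01}$ for $v\in S$, the calculation in \eqref{eq:squares} shows that the expected number of overloaded vertices is $O(k^{0.99}\log k)$.

Third, let $K:=\lceil k^{0.05}\rceil$. The probability that some colour is used at least $K$ times is at most $k|B|\binom{|B|}{K}\tau^{-K}\le k|B|(ek^{-0.01})^K=o(1)$.

By these estimates and Lemma~\ref{lem:uncoloured}, we can fix a $\phi$ that uses every colour fewer than $K$ times and for which the following vertices number at most $3k/4$: the uncoloured vertices of $B$, one vertex from each bicoloured cycle, and the overloaded vertices. Discard them. At most $k$ vertices have now been discarded in total. It remains to colour the set $S'$ of remaining vertices of $S$ from $L_2$.

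Order $S'$ arbitrarily. Require each $v\in S'$ to avoid the colour of every earlier $w\in S'$ such that $vw\in E(G^*)$ or $N(v,w)$ contains a pair matched by $\phi$. Since $v$ is not overloaded, this excludes at most $k/5+T\cdot k/(5T)$ colours, so we have a $(k/2)$-rule. It makes the colouring proper, and it prevents bicoloured $4$-cycles that use both palettes. We take two kinds of patterns.

The first kind consists of the proper $2$-colourings, from $L_2$, of the relevant even cycles of $F[S']$. Their contribution to the sum in Lemma~\ref{lem:lll} at a vertex is at most
\[
\sum_{\ell\ge2}(\Delta k^{-0.01})^{2\ell-2}T\cdot k^2(4/k)^{2\ell}=O(k^{-0.02}\log k).
\]

For the second kind, consider a cycle of $F$ of length $2\ell\ge6$ that alternates between $S'$ and one colour class of $\phi$. Each way to give its $\ell$ vertices in $S'$ a common colour from $L_2$ is a pattern. To specify such a cycle through $v\in S'$, choose a neighbour of $v$, then $\ell-1$ further vertices in the colour class of that neighbour, and then a common neighbour for each two consecutive ones. There are at most $\Delta(KT)^{\ell-1}$ choices. The contribution at $v$ is therefore at most
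\[
\sum_{\ell\ge3}\Delta(KT)^{\ell-1}\cdot k(4/k)^\ell=k^{-0.15+o(1)}.
\]

Lemma~\ref{lem:lll} now colours $S'$ with no bicoloured cycle of $F$. Giving the discarded vertices distinct colours from $L_3$ completes the proof.
\end{proof}

\subsection{Lower Bounds}\label{sub:lower}

The first construction replaces edges by many parallel paths, an idea familiar from Kostochka and Mel'nikov \cite{KMel}.

\begin{lemma}\label{lem:lowA}
Every surface of genus $g\ge3$ admits an embedded graph with edge-width at least $6$ and acyclic chromatic number at least $H(g)$.
\end{lemma}

\begin{proof}
Let $k:=H(g)$, and embed $K_k$ using the Map Colour Theorem. Replace each edge by $k$ paths of length two, drawn in a thin disk along that edge. The new graph is bipartite, and each of its $4$-cycles lies in one of the disks. Its edge-width is thus at least $6$. In a colouring with fewer than $k$ colours, two original vertices share a colour, and so do two of their $k$ common neighbours. These four vertices form a bicoloured cycle.
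\end{proof}

\begin{lemma}\label{lem:lowB}
Every surface of genus $g\ge2$ admits an embedded bipartite graph with acyclic chromatic number $\Omega(g^{4/7}/(\log g)^{1/7})$.
\end{lemma}

\begin{proof}
We may assume that $g$ is large. Take two sets of $n$ vertices, and include each edge between them independently with probability $p:=4(\log n/n)^{1/4}$. An assignment of at most $n/2$ colours has at least $n/4$ disjoint monochromatic pairs on each side. One pair from each side spans a $4$-cycle with probability $p^4$, and these events are independent. The assignment is therefore an acyclic colouring with probability at most $\exp(-p^4n^2/16)=n^{-16n}$. There are at most $n^{2n}$ assignments to consider. Also, with probability at least $1/2$ there are at most $2pn^2$ edges.

Hence some bipartite graph with at most $8n^{7/4}(\log n)^{1/4}$ edges has acyclic chromatic number more than $n/2$. A graph with $m$ edges embeds in every surface of genus at least $2m+1$, using one handle for each edge. It remains to take $n:=\lfloor cg^{4/7}/(\log g)^{1/7}\rfloor$ for a small constant $c>0$.
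\end{proof}

\end{document}
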